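\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\grad}{\nabla}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An Elementary Proof of Local Existence and Energy Dissipation for Aggregation Equations with Nonlinear Diffusion in $\Real^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aggregation equations and Patlak-Keller-Segel (PKS) models describe a density that diffuses while being attracted to itself. Bedrossian and Rodr\'iguez showed that on $\Real^d$, $d\geq2$, bounded data with finite mass and second moment give rise to local weak solutions which satisfy the energy dissipation inequality. We give a short proof of this theorem for their whole class of kernels and diffusions. Approximate solutions come from an ordinary differential equation, and only one limit is taken. The $L^\infty$ bound, the continuity in time and the entropy balance are then read off from a single chain rule for the limit. No parabolic existence or regularity theory is used, and the energy inequality comes out as an equality. The same argument covers PKS models with variable coefficients.
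\end{abstract}

\section{Introduction}
This note concerns the local theory of two models in which nonlinear diffusion competes with nonlocal attraction. Both have the form
\begin{equation}\label{def:AD}
u_t+\grad\cdot(u\grad c)=\Delta A(u),\qquad u(0)=u_0\geq0,\qquad x\in\Real^d,\ d\geq 2.
\end{equation}
In the convolution-type system the potential is
\begin{equation}\label{def:conv}
c=\K\ast u,
\end{equation}
where $\K$ may be as singular as the Newtonian potential. In the variable-coefficient PKS system it is the strong solution, vanishing at infinity, of
\begin{equation}\label{def:ell}
-\grad\cdot(a(x)\grad c)+\gamma(x)c=u.
\end{equation}
In either case the \emph{free energy} is $\F=S-\W$, with entropy and interaction energy
\begin{equation*}
S(u)=\int\Phi(u)\,dx,\qquad \W(u)=\frac12\int uc\,dx,
\end{equation*}
where $\Phi''(r)=A'(r)/r$ and $\Phi'(1)=\Phi(0)=0$.

Solutions which dissipate $\F$ were constructed in \cite{BDP} for the classical PKS model, in \cite{Sugiyama} for power-law diffusion, in \cite{BS} for general degenerate diffusion and non-singular kernels, and in \cite{BRB} for singular kernels on bounded domains and on $\Real^d$, $d\geq3$. Bedrossian and Rodr\'iguez \cite[Theorems 1 and 2]{BR} treated both \eqref{def:conv} and \eqref{def:ell} on $\Real^d$ for all $d\geq2$. This is the result we reprove; their continuation and global theorems, which build on it, are not discussed here. They solve a regularized problem by combining quasilinear parabolic theory, Schauder's theorem and an $\dot H^{-1}$ stability estimate. Uniform bounds come from the Calder\'on-Zygmund inequality, $L^p$ estimates and Alikakos iteration. The energy inequality is then carried through the limit by a lower semicontinuity theorem for the dissipation and, in the plane, by the duality of the Hardy space and $BMO$.

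For particular models the energy inequality is known to be an equality. Ega\~na Fern\'andez and Mischler \cite{EM} prove this for the classical planar model by showing that solutions are smooth. Lisini and Mainini \cite{LM} obtain it, along with smoothing and uniqueness, from the JKO scheme and evolution variational inequalities. They treat Newtonian or Bessel kernels and $A(u)=u^m$, $m\geq2-2/d$, with subcritical mass at the endpoint.

Our proof postpones every delicate estimate until after the limit. We truncate the flux $u\grad c$ and replace the equation by a jump process, which is an ODE in a Banach space. Its convergence follows from one energy estimate and Plancherel's theorem. A chain rule for the limit then shows that the truncation is inactive for a short time and yields the energy identity. Thus $\F$ is never evaluated on an approximate solution and second derivatives of $c$ never enter the evolution problem. For \eqref{def:conv} none of the tools of \cite{BR} listed above is needed. For \eqref{def:ell} we use one textbook interior elliptic estimate.

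The ingredients have well-known sources. Replacing $\Delta$ by a difference quotient of the heat semigroup in $u_t=\Delta A(u)$ goes back to Berger, Brezis and Rogers \cite{BBR}. Jump approximations of convection appear in \cite{IR}, and upwind ones for aggregation equations in \cite{EPSS,EHS}. Obtaining compactness by pairing $u$ with $A(u)$ is an idea of Alt and Luckhaus \cite{AL}. The chain rule is a form of the Mignot-Bamberger lemma (see \cite{AL,Carrillo}, and \cite{DET} for its use in proving continuity in time). The $L^\infty$ bound uses the level set method of De Giorgi and Stampacchia, as in \cite{LSU}. Our contribution is the way these are combined, and each is proved below in the form needed.

\subsubsection*{Notation and Conventions}
We write $\jx=(1+\abs{x}^2)^{1/2}$, $\Real^d_T=(0,T)\times\Real^d$, $\norm{\cdot}_p$ for the norm of $L^p(\Real^d)$, and $M=\norm{u_0}_1$. The data lie in the Banach space
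\begin{equation*}
X=L^1(\Real^d;\jx^2dx)\cap L^\infty(\Real^d).
\end{equation*}
The unitary Fourier transform in $x$ is denoted by $\widehat v$. Constants implied by $\lesssim$ may depend on the equation and on $u_0$, but not on the parameters $h,k,\delta,R,T$ used below. We use the Gagliardo-Nirenberg inequality
\begin{equation}\label{ineq:GN}
\int\abs{v}^{2+4/d}dx\lesssim\norm{v}_2^{4/d}\norm{\grad v}_2^2,\qquad v\in H^1(\Real^d).
\end{equation}

\subsection{Definitions and Assumptions}
The hypotheses on the diffusion, the kernel and the coefficients are as follows.
\begin{itemize}
\item[\textbf{(D)}] $A\in C^1([0,\infty))$, $A(0)=0$ and $A'>0$ on $(0,\infty)$.
\item[\textbf{(K)}] $\K\in W^{1,1}_{loc}(\Real^d)\cap C^3(\Real^d\setminus\set{0})$ is radial and $\abs{D^3\K(x)}\lesssim\abs{x}^{-d-1}$.
\item[\textbf{(E)}] $a\in C^1$; $a$, $\grad a$ and $\gamma$ are bounded; $\inf a>0$ and $\gamma\geq0$; and $\inf\gamma>0$ if $d=2$.
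\end{itemize}
Every diffusion and kernel admissible in \cite{BR} satisfies \textbf{(D)} and \textbf{(K)}. The further conditions imposed there (monotonicity of the kernel, bounds on $A'$ at zero and infinity) will not be assumed. Condition \textbf{(E)} is the hypothesis of \cite[Theorem 2]{BR}, where strict positivity is used in the sense of a positive infimum. The notion of solution is also that of \cite{BR}.

\begin{definition}[Weak Solution]\label{def:WS}
Let $\V=\dot H^1(\Real^d)$ if $d\geq3$ and $\V=\set{\phi\in L^\infty:\grad\phi\in L^2}$ if $d=2$. A non-negative $u\in L^\infty(\Real^d_T)\cap L^\infty(0,T;L^1(\jx^2dx))$ is a \emph{weak solution} of \eqref{def:AD} if $A(u)\in L^2(0,T;H^1)$, $u\grad c\in L^2(\Real^d_T)$, $u_t\in L^2(0,T;\V^\star)$ and
\begin{equation*}
\int_0^T\langle u_t,\phi\rangle\,dt=\int_0^T\!\!\int(u\grad c-\grad A(u))\cdot\grad\phi\,dxdt\qquad\text{for all }\phi\in L^\infty(0,T;\V).
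\end{equation*}
\end{definition}

Only two properties of the map $u\mapsto c$ matter.

\begin{definition}[Potential Operator]
A linear map $G$ from $X$ to the Lipschitz functions on $\Real^d$ is a \emph{potential operator} if there is a constant $\kappa$ such that for all $v,w\in X$,
\begin{itemize}
\item[\textbf{(G1)}] $\norm{\grad Gv}_\infty\leq\kappa(\norm{v}_1+\norm{v}_{2d})$,
\item[\textbf{(G2)}] $\int v\,Gw\,dx=\int w\,Gv\,dx$.
\end{itemize}
\end{definition}
Since $Gv$ may be unbounded, the logarithmic kernel in the plane needs no separate treatment.

\subsection{Statement of Results}
\begin{theorem}[Local Existence and Energy Identity]\label{thm:main}
Let $d\geq2$, let $A$ satisfy \textbf{(D)} and let $0\leq u_0\in X$. Suppose that $c$ is given by \eqref{def:conv} under \textbf{(K)}, or by \eqref{def:ell} under \textbf{(E)}. Then for some $T>0$ there is a weak solution
\[
u\in C([0,T];L^1(\Real^d;\jx^2dx))\cap L^\infty(\Real^d_T)
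\]
of \eqref{def:AD} with $u(0)=u_0$. For every $t\in[0,T]$ the free energy $\F(u(t))$ is finite and
\begin{equation}\label{eq:EnrId}
\F(u(t))+\int_0^t\!\!\int\frac1u\abs{\grad A(u)-u\grad c}^2dxds=\F(u_0).
\end{equation}
\end{theorem}

As usual, $\grad A(u)$ is the meaning of $A'(u)\grad u$, and the integrand is zero where $u=0$. The substance of the proof is the following statement, established in \S\ref{sec:proof}.

\begin{theorem}[General Potentials]\label{thm:general}
The conclusion of Theorem \ref{thm:main} holds whenever $c=Gu$ for a potential operator $G$.
\end{theorem}

\begin{remark}
In \S\ref{sec:ops} we check that \eqref{def:conv} and \eqref{def:ell} define potential operators, with one exception. Read literally, \textbf{(K)} and the definition of admissibility in \cite{BR} allow $\K$ to contain a multiple of $\abs{x}^2$. Such kernels are tacitly excluded in \cite{BR}, where $\grad\K\in L^{d/(d-1),\infty}$ is used. We cover them in \S\ref{sec:quad}, so that Theorem \ref{thm:main} holds exactly as stated.
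\end{remark}

\section{Local Existence and Energy Dissipation}\label{sec:proof}
Set $L=2(1+\norm{u_0}_\infty)$. The solution we construct satisfies $0\leq u\leq L$. We may therefore replace $A$ on $[L,\infty)$ by its tangent line at $L$ and set $A=0$ on $(-\infty,0]$; as $L>1$, this does not change $\Phi$ on $[0,L]$. Now $A$ is Lipschitz, with constant $\Lambda$ say, and
\begin{equation}\label{ineq:Alower}
\inf_{r\geq k}A'(r)>0\qquad\text{for every }k>0.
\end{equation}
Define the truncated flux
\begin{equation*}
f[v]=\tau(v)\,\grad G\tau(v),\qquad \tau(r)=\min(r_+,L).
\end{equation*}
By \textbf{(G1)}, with $B=\kappa(2M+L)$,
\begin{equation}\label{ineq:flux}
\abs{f[v]}\leq B\tau(v)\qquad\text{whenever }\norm{v}_1\leq M.
\end{equation}

\subsection{Existence for the Truncated System}
\begin{proposition}[Truncated System]\label{prop:trunc}
There is a weakly continuous $u:[0,1]\to L^2(\Real^d)$ with $u(0)=u_0$,
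\[
u(t)\geq0,\qquad \int u(t)\,dx=M,\qquad \int\jx^2u(t)\,dx\lesssim1,\qquad A(u)\in L^2(0,1;H^1),
\]
such that $j:=f[u]-\grad A(u)\in L^2(\Real^d_1)$ satisfies
\begin{equation}\label{eq:weak}
\int(u(t)-u(s))\phi\,dx=\int_s^t\!\!\int j\cdot\grad\phi\,dxdt'\qquad\text{for all }s,t\in[0,1],\ \phi\in H^1.
\end{equation}
\end{proposition}

\begin{proof}
Let $\E$ denote integration in $z\in\Real^d$ against the Gaussian $(4\pi)^{-d/2}e^{-\abs{z}^2/4}$. Then $\E z_iz_l=2\delta_{il}$ and $\E e^{iz\cdot\xi}=e^{-\abs{\xi}^2}$. By the symmetry $z\mapsto-z$,
\begin{equation}\label{eq:gauss}
\E\,(p\cdot z)_+z=p,\qquad \E\,(p\cdot z)_+^2=\abs{p}^2\qquad\text{for }p\in\Real^d.
\end{equation}

\noindent\textit{Step 1 (The ODE):} For $0<h\leq1$ we let mass jump from $x$ to $x+hz$ at the rate $Q(x,z)$:
\begin{equation}\label{def:ODE}
u_t(x)=\E\big[Q(x-hz,z)-Q(x,z)\big],\qquad Q(x,z)=\frac{A(u(x))}{h^2}+\frac{(f[u](x)\cdot z)_+}{h}.
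\end{equation}
The maps $v\mapsto A(v)$ and $v\mapsto f[v]$ are Lipschitz on bounded subsets of $X$, the latter by \textbf{(G1)}. Translation by $hz$ has norm at most $2(1+\abs{z}^2)$ on $X$. Picard's theorem therefore gives a maximal $C^1$ solution in $X$ with $u(0)=u_0$.

We have $Q\geq0$ everywhere, and $Q(x,\cdot)=0$ where $u(x)\leq0$. So $u_t\geq0$ on $\set{u\leq0}$, whence $\frac{d}{dt}\norm{\min(u,0)}_2^2\leq0$ and $u\geq0$. For any $\phi$ with $\phi/\jx^2$ bounded, a change of variables gives
\begin{equation}\label{eq:dual}
\int u_t\,\phi\,dx=\int\E\,Q(x,z)\big(\phi(x+hz)-\phi(x)\big)\,dx.
\end{equation}
The choice $\phi=1$ shows that mass is conserved. Hence \eqref{ineq:flux} applies to $f=f[u]$, so $\norm{u_t}_X\leq C(h)\norm{u}_X$ and the solution is global.

\medskip
\noindent\textit{Step 2 (Uniform bounds on $[0,1]$):} By \eqref{eq:dual} with $\phi=\abs{x}^2$ and \eqref{eq:gauss},
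\begin{equation}\label{ineq:moment}
\frac{d}{dt}\int\abs{x}^2u\,dx=\int\Big(2dA(u)+2x\cdot f+h\,\E\abs{z}^2(f\cdot z)_+\Big)dx\lesssim\int\jx^2u\,dx,
\end{equation}
so $\int\jx^2u\,dx\lesssim1$. Since $\norm{A(u)}_1+\norm{f}_1\lesssim1$, Taylor expansion in \eqref{eq:dual} gives
\begin{equation}\label{eq:consist}
\frac{d}{dt}\int u\phi\,dx=\int\big(A(u)\Delta\phi+f\cdot\grad\phi\big)dx+\mathcal O(h\norm{\phi}_{C^3}).
\end{equation}
Next take $\phi=w:=A(u(t))$ in \eqref{eq:dual}. Put $\Psi(r)=\int_0^rA$ and $D_zw=(w(\cdot+hz)-w)/h$. Using $\int wD_zw\,dx=-\frac h2\norm{D_zw}_2^2$, then Young's inequality and \eqref{eq:gauss}, we find
\begin{equation*}
\frac{d}{dt}\int\Psi(u)\,dx=-\frac12\E\norm{D_zw}_2^2+\E\int(f\cdot z)_+D_zw\,dx\leq-\frac14\E\norm{D_zw}_2^2+\norm{f}_2^2.
\end{equation*}
Here $\norm{f}_2\lesssim1$, and $r^2\lesssim r+\Psi(r)$ for $r\geq0$ by \eqref{ineq:Alower}. By Plancherel's theorem and $1-e^{-r}\geq r/(1+r)$,
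\[
\E\norm{D_zw}_2^2=2\int\frac{1-e^{-h^2\abs{\xi}^2}}{h^2}\abs{\widehat w}^2d\xi\geq2\int\frac{\abs{\xi}^2}{1+h^2\abs{\xi}^2}\abs{\widehat w}^2d\xi.
\]
Writing $u^h$ and $w^h=A(u^h)$ from now on, we conclude that
\begin{equation}\label{ineq:energy}
\sup_{t\leq1}\big(\norm{u^h}_2+\norm{w^h}_2\big)+\int_0^1\!\!\int\frac{\abs{\xi}^2}{1+h^2\abs{\xi}^2}\abs{\widehat{w}^h}^2d\xi dt\lesssim1.
\end{equation}

\noindent\textit{Step 3 (The limit $h\to0$):} The functions $\widehat u^h(t,\xi)$ are uniformly bounded and locally equi-Lipschitz: in $\xi$ by the moment bound, and in $t$ by \eqref{eq:consist} with $\phi=e^{-ix\cdot\xi}$. By Arzel\`a-Ascoli they converge locally uniformly on $[0,1]\times\Real^d$ along a sequence $h\to0$. With \eqref{ineq:energy} this gives $u^h(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, where $u$ is weakly continuous and $u(0)=u_0$. The sign and the moment bound pass to the limit. So does the mass, because the moment bound controls the tails.

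Since $A$ is non-decreasing and Lipschitz, any two members $h,h'$ of the sequence satisfy
\begin{align*}
\Lambda^{-1}\norm{w^h-w^{h'}}_{L^2(\Real^d_1)}^2&\leq\int_0^1\!\!\int(u^h-u^{h'})(w^h-w^{h'})\,dxdt\\
&\lesssim\norm{\widehat u^h-\widehat u^{h'}}_{L^2((0,1)\times\set{\abs{\xi}\leq R})}+R^{-1}+h+h'.
\end{align*}
In the second line we used Plancherel's theorem, split the integral at $\abs{\xi}=R$, and applied \eqref{ineq:energy}, which bounds the $L^2$ norm of $\widehat w^h$ on $(0,1)\times\set{\abs{\xi}>R}$ by a multiple of $R^{-1}+h$. Letting $h,h'\to0$ and then $R\to\infty$ shows that $w^h$ converges in $L^2(\Real^d_1)$, and almost everywhere along a subsequence. By \eqref{ineq:energy} and Fatou's lemma the limit lies in $L^2(0,1;H^1)$. As $A$ is a homeomorphism of $[0,\infty)$, $u^h$ also converges almost everywhere, necessarily to $u$. Thus $w^h\to A(u)$.

For almost every $t$, bounded convergence and the moment bound give $\tau(u^h(t))\to\tau(u(t))$ in $L^1\cap L^{2d}$. By \textbf{(G1)} and \eqref{ineq:flux}, $f[u^h]\to f[u]$ almost everywhere and boundedly. We integrate \eqref{eq:consist} in time and let $h\to0$. This proves \eqref{eq:weak} for $\phi\in C_c^\infty$, and by density for $\phi\in H^1$.
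\end{proof}

\subsection{The Chain Rule and the $L^\infty$ Bound}
In the rest of this section $u$ and $j$ are those of Proposition \ref{prop:trunc}.

\begin{lemma}[Chain Rule]\label{lem:chain}
Let $\beta:[0,\infty)\to[0,\infty)$ be bounded, and continuous except for at most one jump. Let $\Gamma\in C^1([0,\infty))$ satisfy $\Gamma(0)=0$ and $\Gamma''=\beta A'$. Then for every $t\in[0,1]$,
\begin{equation*}
\int\Gamma(u(t))\,dx-\int\Gamma(u_0)\,dx=\int_0^t\!\!\int\beta(u)\grad A(u)\cdot j\,dxds.
\end{equation*}
\end{lemma}

\begin{proof}
Mass is conserved, so we may subtract a linear function and assume $\Gamma'(0)=0$. Then $v=\Gamma'(u)$ is a Lipschitz, piecewise $C^1$ function of $A(u)$ which vanishes at zero. Hence $v\in L^2(0,1;H^1)$ and $\grad v=\beta(u)\grad A(u)$. The function $e(t)=\int\Gamma(u(t))dx$ is bounded. It is also lower semicontinuous, because $\Gamma$ is convex and $u$ is weakly continuous. For every $t$, and every $s$ with $v(s)\in H^1$, convexity and \eqref{eq:weak} give
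\begin{equation}\label{ineq:convex}
e(t)-e(s)\geq\int(u(t)-u(s))v(s)\,dx=\int_s^t\!\!\int j(t')\cdot\grad v(s)\,dxdt'.
\end{equation}
Apply this to the times $t$ and $t+\epsilon$ in both orders. With $j_\epsilon(t)=\frac1\epsilon\int_t^{t+\epsilon}j\,dt'$ we get, for almost every $t$,
\begin{equation*}
\int j_\epsilon(t)\cdot\grad v(t)\,dx\leq\frac{e(t+\epsilon)-e(t)}{\epsilon}\leq\int j_\epsilon(t)\cdot\grad v(t+\epsilon)\,dx.
\end{equation*}
Both bounds tend to $\int j\cdot\grad v\,dx$ in $L^1_{loc}(0,1)$ as $\epsilon\to0$. So $e$ agrees almost everywhere with a primitive $\tilde e\in C([0,1])$ of this integrable function.

It remains to show that $e(t)=\tilde e(t)$ at each $t\in[0,1]$. As functions of $s$, $\norm{\grad v(s)}_2^2$ is integrable near $t$ and $\abs{t-s}^{-1}$ is not. Hence there are $s_n\to t$ with $e(s_n)=\tilde e(s_n)$ and $\abs{t-s_n}\norm{\grad v(s_n)}_2^2\to0$. For $s=s_n$ the right side of \eqref{ineq:convex} tends to zero by Cauchy-Schwarz, so $e(t)\geq\tilde e(t)$. Lower semicontinuity gives $e(t)\leq\lim e(s_n)=\tilde e(t)$.
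\end{proof}

For $k>0$ let $u_k=(u-k)_+$. By \eqref{ineq:Alower} the lemma applies with $\beta=\mathbf 1_{(k,\infty)}/A'$, and gives
\begin{equation}\label{eq:level}
\frac12\norm{u_k(t)}_2^2+\int_0^t\!\!\int A'(u)\abs{\grad u_k}^2dxds=\frac12\norm{u_k(0)}_2^2+\int_0^t\!\!\int f[u]\cdot\grad u_k\,dxds.
\end{equation}

\begin{lemma}[Removal of the Truncation]\label{lem:Linfty}
There is $T\in(0,1]$ such that $u(t)\leq L$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\mu(k)$ be the measure of $\set{u>k}\cap\Real^d_T$. For $k\geq L/2$ we have $u_k(0)=0$. Since $\abs{f[u]}\leq BL$ and $\inf_{r\geq L/2}A'(r)>0$, Young's inequality in \eqref{eq:level} yields
\begin{equation}\label{ineq:level}
\sup_{t\leq T}\norm{u_k}_2^2+\int_0^T\norm{\grad u_k}_2^2\,dt\lesssim\mu(k).
\end{equation}
By \eqref{ineq:GN}, $\int_0^T\!\int u_k^{2+4/d}dxdt\lesssim\mu(k)^{1+2/d}$. Take $k_n=L(1-2^{-n-1})$. Chebyshev's inequality and $2+4/d\leq4$ give
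\[
\mu(k_0)\leq MT,\qquad \mu(k_{n+1})\leq C_1\,16^n\mu(k_n)^{1+2/d},
\]
with $C_1$ independent of $n$ and $T$. Choose $T$ so that $C_1(MT)^{2/d}\leq4^{-d}$. By induction $\mu(k_n)\leq4^{-dn}MT$, so $\mu(L)=0$. Weak continuity extends the bound from almost every $t$ to every $t\in[0,T]$.
\end{proof}

\subsection{Energy Dissipation and Continuity in Time}
\begin{proof}(\textbf{Theorem \ref{thm:general}})
We work on the interval $[0,T]$ of Lemma \ref{lem:Linfty}. There $\tau(u)=u$, so with $c=Gu$ we have $j=u\grad c-\grad A(u)$ and $\abs{\grad c}\leq B$.

\medskip
\noindent\textit{Step 1 (Entropy):} For $\delta>0$ define $\Phi_\delta$ by $\Phi_\delta''(r)=A'(r)/(r+\delta)$ and $\Phi_\delta'(1)=\Phi_\delta(0)=0$. Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:entdelta}
\int\Phi_\delta(u(t))\,dx-\int\Phi_\delta(u_0)\,dx=\int_0^t\!\!\int\frac{u\grad c\cdot j-\abs{j}^2}{u+\delta}\,dxds.
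\end{equation}
From $\abs{\Phi_\delta'(r)}\leq\Lambda\abs{\log r}$, $u\leq L$ and Young's inequality,
\[
\abs{\Phi_\delta(u)}\lesssim u^{d/(d+1)}\leq\jx^2u+\jx^{-2d}.
\]
By dominated convergence $S(u(t))$ is finite and equals $\lim_{\delta\to0}\int\Phi_\delta(u(t))dx$, for every $t$. The numerator in \eqref{eq:entdelta} is at most $\frac12u^2\abs{\grad c}^2-\frac12\abs{j}^2$, so
\[
\int_0^T\!\!\int\frac{\abs{j}^2}{u+\delta}\,dxdt\lesssim1+\int_0^T\!\!\int u\abs{\grad c}^2dxdt\lesssim1.
\]
By monotone convergence, $j=0$ almost everywhere on $\set{u=0}$ and $\abs{j}^2/u\in L^1(\Real^d_T)$. Cauchy-Schwarz and the moment bound then give
\begin{equation}\label{ineq:jL1}
\jx\, j\in L^1(\Real^d_T).
\end{equation}
Dominated convergence now applies to the right side of \eqref{eq:entdelta} as well:
\begin{equation}\label{eq:S}
S(u(t))-S(u_0)=\int_0^t\!\!\int\Big(j\cdot\grad c-\frac{\abs{j}^2}{u}\Big)dxds.
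\end{equation}

\noindent\textit{Step 2 (Test functions):} Fix $\eta\in C_c^\infty$ equal to $1$ near the origin, insert $\eta(x/R)\phi(x)$ in \eqref{eq:weak}, and let $R\to\infty$. By \eqref{ineq:jL1}, $j\in L^2$ and dominated convergence, \eqref{eq:weak} extends to every locally Lipschitz $\phi$ with $\grad\phi/\jx$ bounded, and to every $\phi\in\V$ if $d=2$. If $d\geq3$ it extends to $\V$ by the density of $C_c^\infty$ in $\dot H^1\subset L^{2d/(d-2)}$. Thus $u_t$ is the functional $\phi\mapsto\int j\cdot\grad\phi\,dx$, whose norm in $\V^\star$ is at most $\norm{j}_2$. Hence $u$ is a weak solution in the sense of Definition \ref{def:WS}.

\medskip
\noindent\textit{Step 3 (Continuity):} By \eqref{eq:level}, $\norm{u_k(t)}_2^2$ is continuous in $t$ for each $k>0$. Since $0\leq u^2-u_k^2\leq2ku$, these functions converge uniformly to $\norm{u(t)}_2^2$ as $k\to0$. Continuity of the norm and weak continuity imply $u\in C([0,T];L^2)$. Next,
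\[
\int\jx^2\abs{u(t)-u(s)}\,dx=\int\jx^2(u(t)-u(s))\,dx+2\int\jx^2(u(s)-u(t))_+\,dx.
\]
As $t\to s$, the first term on the right tends to zero by \eqref{eq:weak} with $\phi=\jx^2$. So does the second, because $(u(s)-u(t))_+$ tends to zero in measure and is dominated by $u(s)$. Therefore $u\in C([0,T];L^1(\jx^2dx))$. Being bounded, $u$ is also continuous in $L^{2d}$, and \textbf{(G1)} gives $\grad c\in C([0,T];L^\infty)$.

\medskip
\noindent\textit{Step 4 (Interaction energy):} Each $c(t)$ is Lipschitz, so $\W(u(t))$ is finite and $c(t)$ is an allowed test function. By \textbf{(G2)} and \eqref{eq:weak},
\begin{align*}
\W(u(t_2))-\W(u(t_1))&=\int\big(u(t_2)-u(t_1)\big)\frac{c(t_1)+c(t_2)}2\,dx\\
&=\int_{t_1}^{t_2}\!\!\int j(s)\cdot\frac{\grad c(t_1)+\grad c(t_2)}{2}\,dxds.
\end{align*}
Sum over a partition of $[0,t]$ and let its mesh tend to zero. Since $j\in L^1(\Real^d_T)$ and $\grad c\in C([0,T];L^\infty)$,
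\begin{equation*}
\W(u(t))-\W(u_0)=\int_0^t\!\!\int j\cdot\grad c\,dxds.
\end{equation*}
Subtracting this from \eqref{eq:S} gives \eqref{eq:EnrId}.
\end{proof}

\section{Appendix: Kernel and Elliptic Estimates}\label{sec:ops}
Together with Theorem \ref{thm:general}, the next two lemmas prove Theorem \ref{thm:main} for \eqref{def:ell}, and for \eqref{def:conv} whenever $\grad\K$ is bounded at infinity.

\begin{lemma}[Kernels]\label{lem:kernel}
If $\K$ satisfies \textbf{(K)}, then $\K=\K_0-\frac\lambda2\abs{x}^2$ with $\lambda\in\Real$ and $\abs{\grad\K_0(x)}\lesssim\abs{x}^{1-d}$. The map $Gv=\K_0\ast v$ is a potential operator.
\end{lemma}

\begin{proof}
Write $\grad\K(x)=\omega(\abs{x})x$. Then $\omega(r)=\partial_2^2\K(re_1)$, so $\abs{\omega'(r)}\lesssim r^{-d-1}$. Integration from infinity gives $\omega(r)=-\lambda+\mathcal O(r^{-d})$ on $(0,\infty)$, which is the first claim. The kernel $\K_0$ is even, belongs to $W^{1,1}_{loc}$ and grows at most linearly. So Fubini's theorem gives \textbf{(G2)} and $\grad Gv=\grad\K_0\ast v$. Finally $\abs{x}^{1-d}$ lies in $L^{2d/(2d-1)}$ on the unit ball and is bounded outside it, so \textbf{(G1)} follows from H\"older's inequality.
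\end{proof}

For \eqref{def:ell} we use classical interior regularity \cite[Theorems 8.8, 8.17, 9.11 and Lemma 9.16]{GT} in the following form. Under \textbf{(E)}, if $c\in H^1_{loc}$ solves $-\grad\cdot(a\grad c)+\gamma c=v$ weakly and $v\in L^{2d}_{loc}$, then $c\in W^{2,2d}_{loc}$ and, uniformly in $y\in\Real^d$,
\begin{equation}\label{ineq:interior}
\norm{c}_{W^{2,2d}(B_1(y))}\lesssim\norm{c}_{L^2(B_2(y))}+\norm{v}_{L^{2d}(B_2(y))}.
\end{equation}

\begin{lemma}[Variable Coefficients]
Under \textbf{(E)}, for each $v\in X$ the equation $-\grad\cdot(a\grad c)+\gamma c=v$ has a unique strong solution $c=Gv$ vanishing at infinity, and $G$ is a potential operator.
\end{lemma}

\begin{proof}
Let $H=H^1$ and $p=2$ if $d=2$. Let $H=\set{c\in\dot H^1:\gamma^{1/2}c\in L^2}$ and $p=2d/(d-2)$ if $d\geq3$. With the inner product $\int(a\grad c\cdot\grad\phi+\gamma c\phi)dx$, $H$ is a Hilbert space embedded in $L^p$. The Riesz representation theorem gives a weak solution $c=Gv\in H$ with $\norm{c}_p\lesssim\norm{v}_{p'}\leq\norm{v}_1+\norm{v}_{2d}$. The identity $\int v\,Gw\,dx=(Gv,Gw)_H$ proves \textbf{(G2)}. Since $W^{2,2d}(B_1)$ embeds in $C^1(\overline{B_1})$, \eqref{ineq:interior} proves \textbf{(G1)}. The right side of \eqref{ineq:interior} tends to zero as $\abs{y}\to\infty$, so $c$ is a strong solution vanishing at infinity. It is unique by the maximum principle.
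\end{proof}

\section{Appendix: Kernels with a Quadratic Part}\label{sec:quad}
\begin{proof}(\textbf{Theorem \ref{thm:main}}, the case $\lambda\neq0$ in Lemma \ref{lem:kernel})
Translate so that $\int xu_0\,dx=0$, and put $\sigma=\lambda M$ and $Gv=\K_0\ast v$. If $v\in X$ has integral $M$ and $\int xv\,dx=0$, then
\begin{equation}\label{eq:quad}
\grad\K\ast v=\grad Gv-\sigma x,\qquad \W(v)=\frac12\int v\,Gv\,dx-\frac\sigma2\int\abs{x}^2v\,dx.
\end{equation}
We therefore run \S\ref{sec:proof} with the velocity $\grad Gu-\sigma x$, that is, with $f[v]=\tau(v)(\grad G\tau(v)-\sigma x)$. In \eqref{def:ODE} we replace $\sigma x$ by $\sigma x\mathbf 1_{\abs{x}<1/h}$, so that the ODE is solved in $X$ as before.

In place of \eqref{ineq:flux} we have $\abs{f}\lesssim\jx\tau(u)$, and \eqref{ineq:moment} remains true. Hence $f$ is locally bounded and $\norm{f}_1+\norm{f}_2+\int\abs{f}^2/u\,dx\lesssim1$. These bounds, the linear growth of the velocity and \eqref{ineq:jL1} replace \eqref{ineq:flux} everywhere except in the proof of \eqref{ineq:level}. There we integrate the new term by parts, which is allowed because $x\tau(u)\in L^2$ and $u_k\in L^1\cap H^1$ for almost every time:
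\begin{align*}
-\sigma\int_0^t\!\!\int\tau(u)\,x\cdot\grad u_k\,dxds&=\sigma d\int_0^t\!\!\int\!\int_k^{k+u_k}\!\tau(r)\,dr\,dxds\\
&\leq\abs{\sigma}dL\int_0^T\!\!\int u_k\,dxds\leq\frac14\sup_{s\leq T}\norm{u_k(s)}_2^2+C\mu(k).
\end{align*}
The first term on the right is absorbed, so \eqref{ineq:level} still holds. We obtain a weak solution with velocity $\grad Gu-\sigma x$, which has the required continuity and satisfies \eqref{eq:S} with this velocity.

Let $m(t)=\int xu(t)\,dx$. Taking $\phi=x_i$ in \eqref{eq:weak} gives $m'=\int j\,dx=-\sigma m$, because $\grad\K_0$ is odd and $A(u(t))\in W^{1,1}$ for almost every $t$. So $m\equiv0$, and by \eqref{eq:quad} the velocity is $\grad\K\ast u$. Finally, Step 4 shows that $\frac12\int u\,Gu\,dx$ has derivative $\int j\cdot\grad Gu\,dx$, and \eqref{eq:weak} shows that $\frac12\int\abs{x}^2u\,dx$ has derivative $\int j\cdot x\,dx$. Combined with \eqref{eq:quad} and \eqref{eq:S}, this is \eqref{eq:EnrId}.
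\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} H. W. Alt and S. Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{BR} J. Bedrossian and N. Rodr\'iguez. Inhomogeneous Patlak-Keller-Segel models and aggregation equations with nonlinear diffusion in $\Real^d$. arXiv:1108.5167 (2011).

\bibitem{BRB} J. Bedrossian, N. Rodr\'iguez and A. L. Bertozzi. Local and global well-posedness for aggregation equations and Patlak-Keller-Segel models with degenerate diffusion. \emph{Nonlinearity} 24 (2011), 1683--1714.

\bibitem{BBR} A. E. Berger, H. Brezis and J. C. W. Rogers. A numerical method for solving the problem $u_t-\Delta f(u)=0$. \emph{RAIRO Anal. Num\'er.} 13 (1979), 297--312.

\bibitem{BS} A. L. Bertozzi and D. Slep\v{c}ev. Existence and uniqueness of solutions to an aggregation equation with degenerate diffusion. \emph{Commun. Pure Appl. Anal.} 9 (2010), 1617--1637.

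\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame. Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations} (2006), No. 44.

\bibitem{Carrillo} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{DET} J. Droniou, R. Eymard and K. S. Talbot. Convergence in $C([0,T];L^2(\Omega))$ of weak solutions to perturbed doubly degenerate parabolic equations. \emph{J. Differential Equations} 260 (2016), 7821--7860.

\bibitem{EM} G. Ega\~na Fern\'andez and S. Mischler. Uniqueness and long time asymptotic for the Keller-Segel equation: the parabolic-elliptic case. \emph{Arch. Ration. Mech. Anal.} 220 (2016), 1159--1194.

\bibitem{EHS} A. Esposito, G. Heinze and A. Schlichting. Graph-to-local limit for the nonlocal interaction equation. arXiv:2306.03475 (2023).

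\bibitem{EPSS} A. Esposito, F. S. Patacchini, A. Schlichting and D. Slep\v{c}ev. Nonlocal-interaction equation on graphs: gradient flow structure and continuum limit. \emph{Arch. Ration. Mech. Anal.} 240 (2021), 699--760.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{IR} L. I. Ignat and J. D. Rossi. A nonlocal convection-diffusion equation. \emph{J. Funct. Anal.} 251 (2007), 399--437.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{LM} S. Lisini and E. Mainini. Smoothing effect and uniqueness for aggregation diffusion models. arXiv:2608.23734 (2026).

\bibitem{Sugiyama} Y. Sugiyama. Global existence in sub-critical cases and finite time blow-up in super-critical cases to degenerate Keller-Segel systems. \emph{Differential Integral Equations} 19 (2006), 841--876.
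\end{thebibliography}

\end{document}
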